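# The Exact Complexity of Approximating a Single Quantum Critical Point

Claude

*Autonomous unpublished manuscript*

**Abstract.** Watson and Bausch studied the problem of locating the only phase transition of a translationally invariant one-parameter Hamiltonian whose phase can be read off at a finite size. On the square lattice they proved it $\mathsf{QMA_{EXP}}$-hard and contained in $\mathsf P^{\mathsf{QMA_{EXP}}}$, and left its exact complexity open. We prove that it is $\mathsf P^{\mathsf{QMA_{EXP}}}$-complete under many-one reductions. Hardness holds for nearest-neighbour spin chains in which the parameter $\varphi\in[0,1]$ is the strength of a fixed uniform field, for every constant additive error below $1/2$, and even if both phases are gapped with unique ground states. We also address their question about frustration-free systems. For chains whose gapped phase is certified by Knabe's criterion and whose gapless phase has a resolvable finite-size excitation, locating the transition is $\mathsf{QMA_{EXP}}$-complete.

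## 1 Introduction and Motivation

Zero-temperature phase diagrams are usually computed on finite lattices and then extrapolated. Some assumption is needed for this to work. The spectral gap problem is undecidable in two dimensions [CPW15] and in one [BCLP20]. Phase diagrams can be uncomputable [BCW21], even when they contain only one transition [PLC24].

Watson and Bausch [WB21] asked what remains of this difficulty when extrapolation is promised to succeed. With one parameter and one critical point, their problem 1-CRT-PRM is $\mathsf{QMA_{EXP}}$-hard and lies in $\mathsf P^{\mathsf{QMA_{EXP}}}$. They reached $\mathsf P^{\mathsf{QMA_{EXP}}}$-completeness with two parameters, one of which ranges over an interval of exponential length in the input size. Both constructions are two-dimensional and frustrated, and neither allows two gapped phases. The authors asked for the exact complexity of 1-CRT-PRM, expecting $\mathsf{QMA_{EXP}}$, and for a frustration-free analogue.

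Related work treats the energy density of a fixed Hamiltonian [AI22, WC22], translationally invariant ground state preparation [DCST26], and quantum algorithms that detect continuous transitions [LPH26]. To our knowledge, both questions of [WB21] have remained open.

**Our Contribution.** We prove the following two statements, made precise in Section 3.

**Theorem 1 (Informal).** *Locating the unique critical point of a translationally invariant chain $H(\varphi)=H(0)+\varphi\sum_i v_i$ to constant precision is $\mathsf P^{\mathsf{QMA_{EXP}}}$-complete, under the promise that an order parameter at a finite size determines the phase. The phases may be taken gapped and gapless, or both gapped.*

**Theorem 2 (Informal).** *For frustration-free chains obeying a Knabe-type finite-size criterion, locating the boundary between the gapped and the gapless phase to constant precision is $\mathsf{QMA_{EXP}}$-complete.*

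All our reductions are many-one. This matters, because Turing reductions do not distinguish hardness for the two classes. By Theorem 1, 1-CRT-PRM is not in $\mathsf{QMA_{EXP}}$ unless $\mathsf{QMA_{EXP}}=\mathsf P^{\mathsf{QMA_{EXP}}}$, which would make $\mathsf{QMA_{EXP}}$ closed under complement.

**Proof Idea.** In [WB21] a hard phase competes with a product state of known energy. We let two hard phases compete, so that the critical point reveals which of two unknown energies is lower. Comparing two optima is a known source of completeness for $\mathsf P^{\mathsf{NP}[\log]}$ [SV00], and we obtain the quantum version from the APX-SIM problem [Amb14, GPY20, WBG20].

To carry a finite chain into the thermodynamic limit, we make the infinite chain split into blocks of a prescribed length. Selecting a length through size-dependent couplings goes back to Gottesman and Irani [GI09]. We do it with one hopping particle per block, which lets us use the hard Hamiltonian as a black box. Lieb's reflection positivity argument [Lie89] makes the ground states unique. The two phases are joined by a direct sum with a guard term, as in [CPW15].

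For Theorem 2, a particle applies the non-unitary gate $1-\varepsilon h$ to each bond that it crosses. Its largest possible drift is then governed by the ground energy density of $h$. The gap is open exactly when the drift points the same way for every state of the background spins. Biased hopping controls the gap in [BN12, BG15], and non-unitary history states appear in [UHB17].

**Paper Structure.** Sections 2 and 3 give the definitions and main results. Section 4 proves the upper bounds, Sections 5 and 6 prove hardness, and Section 7 discusses limitations.

## 2 Preliminaries

### 2.1 Notation

A *chain* $H$ consists of a one-site term $h^{(1)}$ and a two-site term $h^{(2)}$, and defines
$$H_L=\sum_{i=1}^L h^{(1)}_i+\sum_{i=1}^{L-1}h^{(2)}_{i,i+1}.$$
Boundary fields fit this form, since $X_1=\sum_{i=1}^L X_i-\sum_{i=1}^{L-1}X_{i+1}$, and likewise for $X_L$. A chain is *normalised* if $0\le h^{(1)},h^{(2)}\le 1/2$, so that $0\le H_L\le L$. It is *describable* if its local dimension is a fixed constant and its entries have rational real and imaginary parts of $O(\log N)$ bits. Here $N$ is the integer in the input, written in binary.

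We write $\lambda_{\min}$ for the least eigenvalue and $e=\lim_L\lambda_{\min}(H_L)/L$ for the energy density. We use the conventions of [CPW15, WB21]. A chain is *gapped* if, for all large $L$, its ground state is unique and its gap is at least a positive number independent of $L$. It is *gapless* if, for some $c>0$, the spectrum of $H_L-\lambda_{\min}(H_L)$ becomes dense in $[0,c]$. A *critical point* is a point where $e(\varphi)$ is not analytic.

For $0<g\le1/2$ we use the matrix
$$M(x)=\begin{pmatrix}0&g\\ g&x\end{pmatrix},\qquad \mu(x):=\lambda_{\min}(M(x))=\tfrac12\Big(x-\sqrt{x^2+4g^2}\Big).$$
Its eigenvalues differ by at least $2g$. The function $\mu$ is real analytic and satisfies
$$\begin{aligned}
&\min(0,x)-g\le\mu(x)\le\min(0,x),\\
&-g^2/x\le\mu(x)=-g^2/x+O(g^4/x^3)&&(x>0),\\
&\mu'(x)\ge g^2/(x^2+4g^2)\ge g^2/2&&(|x|\le1).
\end{aligned}\tag{1}$$

The class $\mathsf{QMA_{EXP}}$ is $\mathsf{QMA}$ with an exponential-time verifier. An oracle machine must be correct however its invalid queries are answered.

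### 2.2 Critical Parameter Problem Definitions

The first two definitions follow [WB21].

**Definition 3 (Local-global phase condition).** Let $H(\varphi)$ have a single critical point $\varphi^*$. The condition asks for a projector $O$ on $O(1)$ sites, a size $L_0$, and numbers $\omega>0$, $a<b$ and $c>0$ with the following property. If $L\ge L_0$ and $|\varphi-\varphi^*|\ge L^{-c}$, then every state of energy at most $\lambda_{\min}(H_L(\varphi))+\omega$ has $\langle O\rangle\le a$ when $\varphi<\varphi^*$, and $\langle O\rangle\ge b$ when $\varphi>\varphi^*$. These data are efficiently computable, and $L_0$, $1/\omega$ and $1/(b-a)$ are at most $\operatorname{poly}N$.

[WB21] also admits a *local-global gap condition*, in which the phase is read off from the spectral gap at size $L_0$.

**Definition 4 (1-CRT-PRM).**

- **Input:** $N$, the describable terms of a translationally invariant local Hamiltonian $H(\varphi)$, and thresholds $\alpha<\beta$.
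- **Promise:** There is exactly one critical point $\varphi^*\in[0,1]$, and it lies outside $[\alpha,\beta]$. The system is in phase A below $\varphi^*$ and in phase B above it. One of the two local-global conditions holds, with $L_0^{-c}\le(\beta-\alpha)/2$.
- **Output:** YES if $\varphi^*\le\alpha$, and NO if $\varphi^*\ge\beta$.

A frustration-free family has ground energy zero throughout, so its transition has to be defined through the gap. As in Knabe's work, we measure the gap above the whole ground space. Let $\gamma(H)$ be the least non-zero eigenvalue of $H$. For a frustration-free chain of projectors, Knabe's criterion says that $\gamma(H_L)>1/(L-1)$ at one size $L\ge3$ implies a uniform gap on large rings [Kna88].

**Definition 5 (FF-CRT-PRM).**

- **Input:** $L_0$ in binary, thresholds $\alpha<\beta$, and a two-site projector $\Pi(\varphi)$ of fixed dimension. Its entries are rational functions of bounded degree with $O(\log L_0)$-bit coefficients and no poles in $[0,1]$.
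- **Promise:** $H_L(\varphi)=\sum_i\Pi(\varphi)_{i,i+1}$ has a zero-energy state for all $L$ and $\varphi$. There is $\varphi^*\in[0,1]\setminus[\alpha,\beta]$ such that $\inf_L\gamma(H_L(\varphi))>0$ for $\varphi<\varphi^*$, and the chain is gapless for $\varphi>\varphi^*$. If $|\varphi-\varphi^*|\ge(\beta-\alpha)/2$, then $\gamma(H_{L_0})\ge2/L_0$ on the gapped side, and $H_{L_0}$ has an eigenvalue in $[L_0^{-3},L_0^{-1}]$ on the gapless side.
- **Output:** YES if $\varphi^*\le\alpha$, and NO if $\varphi^*\ge\beta$.

The cutoff $L_0^{-3}$ says that some low excitation can be resolved from the ground space.

### 2.3 APX-SIM and the Gottesman–Irani Hamiltonian

We import two hardness results.

**Theorem 6 ([WBG20]; this form is stated in [WB21, Sec. 2.5]).** *The following is $\mathsf P^{\mathsf{QMA_{EXP}}}$-hard. We are given $N$, a chain $K$ of fixed local dimension, a one-site observable $Q$ at a site $j$, and numbers $\delta_0,\ b-a\ge1/\operatorname{poly}N$. All operator norms are at most $\operatorname{poly}N$. Decide whether all states of energy at most $\lambda_{\min}(K_N)+\delta_0$ have $\langle Q_j\rangle\ge b$ (YES), or all have $\langle Q_j\rangle\le a$ (NO).*

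**Theorem 7 ([GI09]).** *The following is $\mathsf{QMA_{EXP}}$-hard. We are given $N$, a normalised describable chain $G$, a number $E_0$, and $\delta_0\in[1/\operatorname{poly}N,1]$. Decide whether $|\lambda_{\min}(G_N)-E_0|\le\delta_0/N$ (YES) or $\lambda_{\min}(G_N)\ge E_0+\delta_0$ (NO).*

In the construction of [GI09], the ground energy above a known offset is non-negative. It is at most the verifier's error probability in the YES case, and at least a fixed inverse polynomial in the NO case. Standard error reduction, followed by rescaling and rounding, gives the form above.

Throughout we assume that $N$ exceeds a suitable constant, since smaller instances can be solved directly.

## 3 Main Results

**Theorem 8.** *For all constants $0<\alpha<\beta<1$ and in every lattice dimension, 1-CRT-PRM is $\mathsf P^{\mathsf{QMA_{EXP}}}$-complete under many-one reductions. Hardness holds for nearest-neighbour families with terms of bounded norm and the following properties.*

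1. *$H_L(\varphi)=H_L(0)+\varphi\sum_i v_i$, where $v$ is a fixed diagonal one-site operator with entries in $\{0,\pm1\}$.*
2. *The only critical point is a first-order transition.*
3. *Phase A is gapped. Phase B may be chosen gapped or gapless.*
4. *Definition 3 holds with a one-site order parameter and $\omega=1/8$, $a=1/7$, $b=6/7$, $c=1/2$.*

The estimate $1/2$ always lies within $1/2$ of $\varphi^*$. Since $\alpha$ and $\beta$ can be arbitrarily close to $0$ and $1$, achieving any smaller constant error is already hard.

**Theorem 9.** *For all constants $0<\alpha<\beta<1$, FF-CRT-PRM is $\mathsf{QMA_{EXP}}$-complete under many-one reductions. The hard instances have the same phase diagram with open and with periodic boundary conditions.*

## 4 Containment

Put $\varphi_0=(\alpha+\beta)/2$. In both problems $|\varphi_0-\varphi^*|\ge(\beta-\alpha)/2$, and the answer is YES exactly when $\varphi_0>\varphi^*$.

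Containment of 1-CRT-PRM in $\mathsf P^{\mathsf{QMA_{EXP}}}$, under either local-global condition, is proved in [WB21, Sec. 4]. Under Definition 3 it amounts to solving one APX-SIM instance for $H_{L_0}(\varphi_0)$. The next lemma explains why both of our phases must be hard.

**Lemma 10.** *Consider instances that satisfy Definition 3 and come with an explicit product state $\Omega$. Suppose that $\langle\Omega|O|\Omega\rangle\le a$, and that $\Omega$ is a ground state of $H_{L_0}(\varphi_0)$ whenever $\varphi_0<\varphi^*$. On these instances 1-CRT-PRM is in $\mathsf{QMA_{EXP}}$.*

*Proof.* The energy $E_\Omega$ of $\Omega$ is computable in exponential time. In the NO case $\lambda_{\min}=E_\Omega$. In the YES case all states within $\omega$ of the ground energy have $\langle O\rangle\ge b$, so $\lambda_{\min}<E_\Omega-\omega$. This is a local Hamiltonian problem on $\operatorname{poly}N$ sites. ∎

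**Lemma 11.** *FF-CRT-PRM is in $\mathsf{QMA_{EXP}}$.*

*Proof.* The verifier measures the energy of the witness under $H_{L_0}(\varphi_0)$ by phase estimation, to accuracy $L_0^{-3}/4$ with failure probability at most $1/3$. It accepts if the outcome lies in $[L_0^{-3}/2,\,3/(2L_0)]$. This takes time $\operatorname{poly}L_0$. In the YES case the promised eigenvector is accepted with probability at least $2/3$. In the NO case every eigenvalue is $0$ or at least $2/L_0$, so every witness is accepted with probability at most $1/3$. ∎

## 5 $\mathsf P^{\mathsf{QMA_{EXP}}}$ Hardness of 1-CRT-PRM

**Proof Outline.** We first turn a finite chain into a crystal of independent copies of itself. We then show that comparing two ground energies is hard, and let the two corresponding crystals compete in a uniform field.

### 5.1 A Crystal Hamiltonian

Let $F$ be a normalised chain on $\mathbb C^d$, let $N\ge4$, and let $0<\kappa\le1/(8N^8)$. Set
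$$w=4N^2\kappa,\qquad u=wN^2 .$$
The crystal $C$ has local space
$$\big(\operatorname{span}\{\mathsf l,\mathsf p,\mathsf r\}\otimes\mathbb C^d\big)\oplus\mathbb C|\#\rangle\oplus\mathbb C|\circ\rangle .$$
Sites labelled $\mathsf l$, $\mathsf p$ or $\mathsf r$ are *data sites*. The allowed pairs of neighbouring labels are
$$\mathsf{ll},\ \mathsf{lp},\ \mathsf{pr},\ \mathsf{rr},\ \mathsf p\#,\ \mathsf r\#,\ \#\mathsf l,\ \#\mathsf p,\ \#\circ,\ \circ\circ .\tag{2}$$
A *violation* is any other pair, a first label $\mathsf r$ or $\#$, or a data label at the last site. The terms of $C$ are:

1. energy $1$ for each violation;
2. the hopping term $(|\mathsf{pr}\rangle-|\mathsf{lp}\rangle)(\langle\mathsf{pr}|-\langle\mathsf{lp}|)$, acting trivially on the data;
3. energy $u$ for each pair $\mathsf p\#$, $w$ for each data site, $-2wN$ for each $\#$, and $\kappa$ for each $\circ$;
4. $\frac\kappa2f^{(1)}$ on each data site, and $\frac\kappa2f^{(2)}$ on each pair of adjacent data sites.

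A *sector* is the span of all states whose labels lie in one connected component under the moves $\mathsf{pr}\leftrightarrow\mathsf{lp}$. Sectors are invariant under $C_L$. The labels $\mathsf l$ and $\mathsf p$ have the same allowed left neighbours, and $\mathsf p$ and $\mathsf r$ have the same allowed right neighbours, including at the boundary. The positions of all violations are therefore constant on a sector.

An *$n$-block* consists of the strings $\mathsf l^{x-1}\mathsf p\,\mathsf r^{n-x}\#$ for $1\le x\le n$. Write $L=q(N+1)+\nu$ with $0\le\nu\le N$. The *reference sector* consists of $q$ consecutive $N$-blocks followed by $\nu$ labels $\circ$.

**Lemma 12 (Crystal).** *There is a number $E_{\rm r}\in[-8N^8\kappa^2,0]$, independent of $F$, such that the following hold for all $L$, with $E=E_{\rm r}+\frac\kappa2\lambda_{\min}(F_N)$.*

1. *The ground energy $\lambda_{\min}(C_L)=qE+\nu\kappa$ is attained in the reference sector. Every other sector lies at least $\kappa$ higher.*
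2. *The energy density is $e=E/(N+1)$, and $Le\le\lambda_{\min}(C_L)\le Le+1/8$.*
3. *If $F_N$ has a unique ground state, then $C$ is gapped.*

*Proof.* Define the *excess* of a group of sites as its least energy minus $\kappa$ times its number of sites.

*Blocks.* On an $n$-block the Hamiltonian is
$$J_n\otimes1+1\otimes\tfrac\kappa2F_n+wn-2wN,$$
where $J_n$ is the Laplacian of the $n$-vertex path plus $u|n\rangle\langle n|$. The uniform vector gives $\lambda_{\min}(J_n)\le u/n$. Direct multiplication shows that $(J_n^{-1})_{xy}=1/u+n-\max(x,y)$. Hence
$$\lambda_{\min}(J_n)\ge\frac1{\operatorname{Tr}J_n^{-1}}=\frac{u/n}{1+u(n-1)/2}\ge\frac un-\frac{u^2}2 .$$
We have $u^2/2=8N^8\kappa^2\le\kappa$ and
$$\frac un+wn-2wN=\frac{w(n-N)^2}{n}.$$

For $n=N$ the block energy is $E$, with $E_{\rm r}=\lambda_{\min}(J_N)-u/N$. Since $E\le\kappa N/2$, its excess is $-\Gamma$ for some $\Gamma\ge\kappa$.

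For $n\ne N$ we have
$$\frac{(n-N)^2}{n(n+1)}\ge\frac1{(N+1)(N+2)}\ge\frac1{2N^2}.$$
Indeed, the left side increases with $n$ for $n>N$ and exceeds $1/N^2$ for $n<N$. The block energy is therefore at least $2\kappa(n+1)-\kappa$, and its excess is at least $\kappa$.

*General sectors.* Cut each violated bond and each bond whose left label is $\#$ or $\circ$. Apart from the penalties, all terms on cut bonds are positive semidefinite, and we drop them. Every resulting piece is of one of four types:

- a single $\circ$, with excess $0$;
- a block;
- a word of data labels, with non-negative excess because $w\ge\kappa$;
- a word $\mathsf r^k\#$ with $k\ge0$, with excess at least $-2wN-\kappa\ge-1/2$.

Each piece of the last type has its own violation at its left end. Suppose that the sector has $k_0$ $N$-blocks, $k_1$ other blocks and $k_2$ violations. Its total excess is then at least
$$-k_0\Gamma+k_1\kappa+k_2/2,\qquad\text{where }k_0\le q .$$
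The reference sector has excess exactly $-q\Gamma$. It is the only sector with $(k_0,k_1,k_2)=(q,0,0)$. To see this, note that without violations every piece is a block or a $\circ$, and only $\circ$ may follow $\circ$. This proves claim 1.

Claim 2 follows from $qE+\nu\kappa=Le+\nu(\kappa-e)$ and $|e|\le\kappa$. For claim 3, the blocks in the reference sector do not interact, and the least eigenvalue of $J_N$ is simple. The gap is thus at least the minimum of $\kappa$, the gap of $J_N$, and $\kappa/2$ times the gap of $F_N$. ∎

### 5.2 Removing Degeneracies

The next lemma adapts Lieb's argument [Lie89]. See [LZ25] for the general Perron–Frobenius theory of reflection positive Hamiltonians.

**Lemma 13.** *Let $X$ be a chain on $\mathbb C^d$ and let $t>0$. On sites $\mathbb C^d\otimes\mathbb C^d$ define the chain*
$$\widetilde X_N=X_N\otimes1+1\otimes\overline{X_N}-t\sum_{i=1}^N\sum_{a,b=1}^d|aa\rangle\langle bb|_i .$$
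*Then $\widetilde X_N$ has a unique ground state, and $|\lambda_{\min}(\widetilde X_N)-2\lambda_{\min}(X_N)|\le tdN$.*

*Proof.* The last sum has norm at most $dN$, which gives the energy estimate.

Identify vectors with $d^N\times d^N$ matrices $Y$, with the trace inner product. Then
$$\widetilde X_N(Y)=X_NY+YX_N-t\sum_ZZYZ^\dagger,$$
where $Z$ runs over the one-site matrix units $|a\rangle\langle b|_i$. This map commutes with taking adjoints, so its ground space is spanned by Hermitian matrices.

Let $Y=Y_+-Y_-$ be a Hermitian ground state, split into its positive and negative parts. Since $Y_+Y_-=0$,
$$\langle Y_+,\widetilde X_N(Y_-)\rangle=-t\sum_Z\operatorname{Tr}(Y_+ZY_-Z^\dagger)\le0 .$$
Let $\mathcal E\ge0$ be the quadratic form of $\widetilde X_N-\lambda_{\min}(\widetilde X_N)$. Then $0=\mathcal E(Y)\ge\mathcal E(Y_+)+\mathcal E(Y_-)$, so $Y_+$ and $Y_-$ both lie in the ground space.

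Now let $W\ge0$ lie in the ground space, and let $z\in\ker W$. Taking the expectation of the eigenvalue equation in $z$ gives $\sum_Z\langle Z^\dagger z,WZ^\dagger z\rangle=0$. So $\ker W$ is invariant under all one-site matrix units. These generate the full matrix algebra, so $W$ is zero or invertible.

It follows that one of $Y_\pm$ vanishes. Every non-zero Hermitian ground state is therefore definite and has non-zero trace. A ground space of dimension two or more would contain a non-zero traceless Hermitian matrix. ∎

### 5.3 Comparing Two Ground State Energies

**Lemma 14.** *The following is $\mathsf P^{\mathsf{QMA_{EXP}}}$-hard. We are given $N$, a number $\delta\ge1/\operatorname{poly}N$, and normalised describable chains $F^A,F^B$ that have unique ground states at length $N$. Decide whether $\lambda_{\min}(F^A_N)-\lambda_{\min}(F^B_N)$ is at least $\delta$ (YES) or at most $-\delta$ (NO).*

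*Proof.* Take an instance of Theorem 6. By shifting and rescaling, we may assume that $\delta_0\le1$, that $Q$ and the terms of $K$ have norm at most $1$, and that the thresholds are $\pm\tau$ with $\tau\ge1/\operatorname{poly}N$. By reflecting the chain, we may assume $j>N/2$.

*From the observable to an energy difference.* Put $K^\pm=K_N\pm\frac{\delta_0}2Q_j$. A ground state of either operator has $K_N$-energy at most $\lambda_{\min}(K_N)+\delta_0$. In the YES case, evaluating $K^+$ on its own ground state and $K^-$ on a ground state of $K_N$ gives
$$\lambda_{\min}(K^+)\ge\lambda_{\min}(K_N)+\delta_0\tau/2,\qquad\lambda_{\min}(K^-)\le\lambda_{\min}(K_N)-\delta_0\tau/2 .$$
In the NO case the roles of $K^+$ and $K^-$ are exchanged. So $\lambda_{\min}(K^+)-\lambda_{\min}(K^-)$ is at least $\delta_0\tau$ in the YES case and at most $-\delta_0\tau$ in the NO case.

*Restoring translational invariance.* Let $C'$ be the crystal with $d=1$, $F=0$, block parameter $j-1$ in place of $N$, and $\kappa'=1/(8N^8)$. Since $j\le N<2j$, its reference sector on $N$ sites has exactly one $\#$, at site $j$. With $\eta=\kappa'/(6N)$, define the chains
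$$X^\pm_N=C'_N\otimes1+\eta\Big(1\otimes K_N\pm\frac{\delta_0}2\sum_i|\#\rangle\langle\#|_i\otimes Q_i\Big).$$
The bracket preserves sectors, has norm at most $3N$, and equals $1\otimes K^\pm$ on the reference sector. The other sectors of $C'_N$ lie at least $\kappa'=6N\eta$ higher. Hence
$$\lambda_{\min}(X_N^\pm)=\lambda_{\min}(C'_N)+\eta\,\lambda_{\min}(K^\pm).$$

*Rounding and uniqueness.* Round the entries to $O(\log N)$-bit dyadic numbers, and then apply Lemma 13 with a sufficiently small dyadic $t\ge1/\operatorname{poly}N$. The energy difference keeps its sign and remains at least $1/\operatorname{poly}N$ in size. Finally, normalise both chains with the same shift and scale. The chain obtained from $X^+$ is $F^A$, and the one from $X^-$ is $F^B$. ∎

### 5.4 From Energy Comparison to Phase Transition

Take an instance of Lemma 14. Let $C^A$ and $C^B$ be the crystals of $F^A$ and $F^B$, built with the same $\kappa$, the largest power of two not exceeding $1/(8N^8)$. Let $e_A^0$ and $e_B^0$ be their energy densities. The term $E_{\rm r}$ cancels in the difference, so
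$$\Phi_0:=e_A^0-e_B^0=\frac{\kappa\big(\lambda_{\min}(F^A_N)-\lambda_{\min}(F^B_N)\big)}{2(N+1)} .$$
Thus $|\Phi_0|\le\kappa$. With $\delta_1=\kappa\delta/(2N+2)$, we have $\Phi_0\ge\delta_1$ in the YES case and $\Phi_0\le-\delta_1$ in the NO case.

Fix a dyadic constant $\zeta>0$ with $2\zeta\le\alpha$ and $1-2\zeta\ge\beta$. Let $g$ be the largest power of two with $g^2<\zeta\delta_1$. Add one qubit per site to each crystal, and set
$$H^A_L(\varphi)=C^A_L+\sum_iM(\varphi-\zeta)_i,\qquad H^B_L(\varphi)=C^B_L+\sum_iM(1-\zeta-\varphi)_i .$$
Both chains are gapped by Lemma 12. Their energy densities are
$$e_A(\varphi)=e_A^0+\mu(\varphi-\zeta),\qquad e_B(\varphi)=e_B^0+\mu(1-\zeta-\varphi).$$

For the gapless variant, give $H^B$ a further track of qubits with the singlet projector on each bond. This ferromagnet has ground energy zero at every length, so it changes no ground energy. Its one-magnon energies $1-\cos(\pi k/L)$, for $0\le k<L$, become dense in $[0,2]$.

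The local space of the final chain $H(\varphi)$ is the direct sum of the local spaces of $H^A$ and $H^B$. We call the summand the *colour* of a site. On a site or bond of one colour, $H$ acts by the terms of that colour. A bond joining different colours costs energy $1$.

The terms of $H$ are describable and have bounded norm. The coefficient of $\varphi$ is the operator $v$ equal to $|1\rangle\langle1|$ on the added qubit in colour A and to $-|1\rangle\langle1|$ in colour B. This gives property 1 of Theorem 8.

Write $\Phi=e_A-e_B$ and $e_{\min}=\min(e_A,e_B)$.

**Lemma 15.** *For all $L$ and $\varphi$,*
$$Le_{\min}\le\lambda_{\min}(H_L(\varphi))\le Le_{\min}+1/8 .$$
*If $L|\Phi(\varphi)|\ge1$, then all ground states have the colour of lower energy density on every site. Every other colouring lies at least $7/8$ higher.*

*Proof.* Colourings are conserved. On a colouring with $k$ colour changes, $H_L$ equals $k$ plus independent Hamiltonians on the maximal intervals of one colour. On an interval of length $\ell$ this Hamiltonian is exactly $H^A_\ell$ or $H^B_\ell$, including the boundary penalties, because these are written in translationally invariant form.

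By Lemma 12, the energy of the colouring is at least $k+Le_{\min}$. The better constant colouring has energy at most $Le_{\min}+1/8$. The worse one has energy at least $Le_{\min}+L|\Phi|$. ∎

### 5.5 Existence and Location of the Critical Point

**Lemma 16.** *$H(\varphi)$ has exactly one critical point $\varphi^*\in[0,1]$, and the transition is of first order. It lies in $(0,2\zeta)$ in the YES case and in $(1-2\zeta,1)$ in the NO case.*

*Proof.* We have
$$\Phi(\varphi)=\Phi_0+\mu(\varphi-\zeta)-\mu(1-\zeta-\varphi).$$
By (1), $\Phi'\ge g^2$ on $[0,1]$. For large $N$,
$$\Phi(0)\le\kappa-\zeta+2g^2<0,\qquad\Phi(1)\ge-\kappa+\zeta-2g^2>0 .$$
So $\Phi$ has a unique zero $\varphi^*$. By Lemma 15 the energy density of $H$ is $\min(e_A,e_B)$. This function is analytic away from $\varphi^*$, and its derivative jumps by $\Phi'(\varphi^*)>0$ in absolute value at $\varphi^*$.

In the YES case $\Phi(2\zeta)\ge\delta_1-g^2/\zeta>0$. In the NO case $\Phi(1-2\zeta)\le-\delta_1+g^2/\zeta<0$. ∎

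For $\varphi\ne\varphi^*$ and large $L$, Lemma 15 shows that the spectrum within $7/8$ of the ground energy is that of $H^A_L$ if $\varphi<\varphi^*$, and that of $H^B_L$ if $\varphi>\varphi^*$. This gives properties 2 and 3.

### 5.6 Verifying the Local-Global Promise

Let $O$ project the first site onto colour B, and set $L_0=g^{-4}=\operatorname{poly}N$. If $L\ge L_0$ and $|\varphi-\varphi^*|\ge L^{-1/2}$, then $L|\Phi|\ge g^2L^{1/2}\ge1$.

By Lemma 15, a state within $\omega$ of the ground energy then has weight at most $8\omega/7$ outside the correct constant colouring. Taking $\omega=1/8$ gives property 4. Also $L_0^{-1/2}=g^2\le(\beta-\alpha)/2$ for large $N$.

*Proof of Theorem 8.* Containment was recalled in Section 4. Lemmas 14 and 16 give a many-one reduction for chains, and we have checked the promise and properties 1–4. If the input integer must bound $L_0$ and the bit precision directly, we replace $N$ by a fixed power of itself.

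In higher dimensions, place an independent copy of the chain on every line parallel to the first axis. This preserves the energy density, the critical point, gappedness and gaplessness. A state within $\omega$ of the total ground energy restricts on each line to a state within $\omega$ of that line's ground energy. The local-global promise therefore holds as well. ∎

## 6 $\mathsf{QMA_{EXP}}$ Hardness of FF-CRT-PRM

**Proof Outline.** We convert a hard energy density into the growth rate of a product of gates. We then build a frustration-free chain whose gap closes when this rate reaches $1$.

### 6.1 From Energy Density to a Growth Rate

**Lemma 17.** *The following is $\mathsf{QMA_{EXP}}$-hard. We are given $N$, a number $\delta\in[1/\operatorname{poly}N,\,1/N]$, and a describable two-site term $h$ with $\|h\|\le1$ and energy density $e$. Decide whether $|e|=O(\delta/N)$ (YES) or $e\ge\delta$ (NO).*

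*Proof.* Apply Lemma 12 to the chain of Theorem 7 with $\kappa=\delta_0/(16N^9)$, so that $|E_{\rm r}|\le\kappa\delta_0/(2N)$. The number $E-\kappa E_0/2$ has absolute value at most $\kappa\delta_0/N$ in the YES case. It is at least $\kappa\delta_0/4$ in the NO case.

Absorb the one-site term into the bond term, which does not change the energy density. Subtract $\kappa E_0/(2N+2)$ from the bond term and divide by a constant. ∎

Take such an instance and put $\varepsilon=\delta^4$. Define
$$U=1-\varepsilon h,\qquad V_n=U_{n,n+1}\cdots U_{2,3}U_{1,2},\qquad a_n=\|V_n\|,\qquad a_0=1 .$$

**Lemma 18.** *The limit $\rho=\lim_n a_n^{1/n}$ exists and lies in $[1-\varepsilon,1+\varepsilon]$. Moreover,*
$$\rho^n\le a_n\le2\rho^n\quad\text{for all }n,\qquad\rho=1-\varepsilon e+O(\varepsilon^{3/2}).$$

*Proof.* We have $1-\varepsilon\le U\le1+\varepsilon$ and $a_{n+m}\le a_na_m$. By Fekete's lemma the limit exists, lies in the stated interval, and satisfies $a_n\ge\rho^n$.

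For the upper bound, write $V_{n+m+1}=V_m'\,U_{n+1,n+2}\,V_n$. Here $V_m'$ is a translate of $V_m$ acting on sites disjoint from those of $V_n$. Choose unit vectors with $V_ny=a_ny'$ and $V_m'^\dagger z'=a_mz$. Then
$$a_{n+m+1}\ge\langle y'\otimes z'|V_{n+m+1}|y\otimes z\rangle=a_na_m\langle y'\otimes z|U_{n+1,n+2}|y'\otimes z\rangle\ge(1-\varepsilon)a_na_m .$$
The sequence $b_k=(1-\varepsilon)a_{k-1}$ is therefore supermultiplicative, and so $b_k\le\rho^k$. This gives
$$\rho^n\le a_n\le\frac{1+\varepsilon}{1-\varepsilon}\,\rho^n\le2\rho^n .\tag{3}$$

Now take $n=\lfloor\varepsilon^{-1/2}\rfloor$. Expanding the product gives
$$V_n=1-\varepsilon\sum_{i=1}^nh_{i,i+1}+O(n^2\varepsilon^2).$$
Cutting one bond changes a ground energy by at most $1$, so the least eigenvalue of the sum is $ne+O(1)$. Hence $\ln a_n=-n\varepsilon e+O(\varepsilon)$. By (3), $n\ln\rho=\ln a_n+O(\varepsilon)$. Dividing by $n$ proves the last claim. ∎

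For large $N$ it follows that
$$|\rho-1|=O(\varepsilon\delta/N)\ \ \text{(YES)},\qquad\rho\le1-\varepsilon\delta/2\ \ \text{(NO)}.\tag{4}$$

Choose $\zeta$ as in Section 5.4. Now let $g$ be the largest power of two with $g^2\le\zeta\varepsilon\delta/4$. Put $\theta=2g^2/(1-2\zeta)$ and $x_\varphi=(1-\zeta-\varphi)/2$, and define the qubit gate
$$S(\varphi)=(1-\theta)\,1-M(x_\varphi).$$
Its eigenvalues are $\sigma_+=1-\theta-\mu(x_\varphi)$ and $\sigma_-=1-\theta-x_\varphi+\mu(x_\varphi)$. Set $R_\pm=\rho\,\sigma_\pm$. By (1), $\sigma_-\le1-\theta\le\sigma_+$, and $R_\pm\in[1/3,2]$ for large $N$.

**Lemma 19.** *On $[0,1]$ we have $R_-<1$ and $R_+'\ge g^2/5$. The unique solution $\varphi^*$ of $R_+(\varphi)=1$ lies in $(0,2\zeta)$ in the YES case and in $(1-2\zeta,1)$ in the NO case.*

*Proof.* The derivative bound follows from (1) and $\rho\ge4/5$. Also by (1), with constants depending only on $\zeta$,
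$$\sigma_+(0)=1-\Theta(g^2),\qquad\sigma_+(2\zeta)=1+\Theta(g^2),$$
$$\sigma_+(1-2\zeta)\le1+\varepsilon\delta/2,\qquad\sigma_+(1)\ge1-\theta+\zeta/2 .$$
In the YES case (4) gives $|\rho-1|=o(g^2)$, so $R_+(0)<1<R_+(2\zeta)$. In the NO case (4) and $\rho\ge1-\varepsilon$ give $R_+(1-2\zeta)<1<R_+(1)$. In both cases $R_-(\varphi)\le\rho(1-\theta)\le R_+(0)<1$. ∎

### 6.2 A Frustration-Free Hopping Hamiltonian

Each site now carries a label in $\{\mathsf l,\mathsf p,\mathsf r,\#\}$, a qudit on which $h$ acts, and a qubit. Let $T=U\otimes S(\varphi)$ act on the two qudits of a bond and on the qubit of its left site. Then $\|T\|\le2$. Define
$$B=\langle\mathsf{lp}|\otimes1-\langle\mathsf{pr}|\otimes T,\qquad\Pi(\varphi)=\Pi_{\rm forb}+B^\dagger(1+TT^\dagger)^{-1}B,$$
where $\Pi_{\rm forb}$ projects onto the label pairs not listed in (2). Since $BB^\dagger=1+TT^\dagger$, the two summands are mutually orthogonal projectors. The entries of $\Pi$ are rational functions of the kind required by Definition 5. There are no boundary terms.

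As in Section 5.1, forbidden pairs and the positions of $\#$ are conserved. Sectors containing a forbidden pair have energy at least $1$. In any other sector, on an open chain or a ring, each maximal run without $\#$ is of one of two kinds:

- a string of only $\mathsf l$ or only $\mathsf r$, on which all terms vanish;
- a *segment* $\mathsf l^{x-1}\mathsf p\,\mathsf r^{n-x}$, with $1\le x\le n$.

Different segments do not interact. In particular, the string of only $\mathsf l$ has zero energy, so the chain is frustration-free.

A state of a segment is a tuple $\psi=(\psi_1,\dots,\psi_n)$ of states of its qudits and qubits, indexed by the position of $\mathsf p$. Let $T_x$ be $T$ on the bond $(x,x+1)$, and put
$$(D\psi)_x=\psi_{x+1}-T_x\psi_x,\qquad1\le x<n .$$
The segment Hamiltonian $H^{\rm seg}_n$ has a non-zero kernel and satisfies
$$\tfrac15D^\dagger D\le H^{\rm seg}_n\le D^\dagger D .\tag{5}$$

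### 6.3 Existence of Exactly Two Phases

**Lemma 20 (Gapped side).** *If $\varphi<\varphi^*$, then $\gamma(H_L(\varphi))\ge(1-R_+)^2/20$ for all $L\ge2$, with either boundary condition.*

*Proof.* By Lemma 18,
$$\|T_{y-1}\cdots T_x\|=a_{y-x}\,\sigma_+^{y-x}\le2R_+^{y-x}.$$
The equation $D\psi=f$ is solved by $\psi_y=\sum_{x<y}T_{y-1}\cdots T_{x+1}f_x$. Young's convolution inequality gives $\|\psi\|\le2\|f\|/(1-R_+)$. So every non-zero singular value of $D$ is at least $(1-R_+)/2$. The claim follows from (5) and the decomposition into segments. ∎

**Lemma 21 (Gapless side).** *If $\varphi\ge\varphi^*$, then for every $n\ge2$ the operator $H_n^{\rm seg}$ has an eigenvalue*
$$\lambda_n\in\Big[\frac1{2\cdot10^5\,n^2},\ \frac{1.6\cdot10^5}{n^2}\Big].$$

*Proof.* We first find a background on which the particle has no net drift. Here $1/3\le R_-<1\le R_+\le2$. Set $\pi_1=1$ and $\pi_{x+1}=\pi_xR_{j_x}$, choosing the sign $j_x=+$ if $\pi_x\le1$ and $j_x=-$ otherwise. By induction, $\pi_x\in[1/3,2]$ for all $x$.

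Let $\xi_1$ be the unit vector in which qubit $x$ is the eigenvector of $S$ with eigenvalue $\sigma_{j_x}$, and the qudits are in a top right singular vector of $V_{n-1}$. Define
$$\xi_{x+1}=T_x\xi_x,\qquad\eta_n=\xi_n/\|\xi_n\|^2,\qquad\eta_x=T_x^\dagger\eta_{x+1}.$$
Then $\langle\eta_x,\xi_x\rangle=1$ for all $x$. Lemma 18 gives $\|\xi_n\|\ge\pi_n$ and
$$\|\xi_x\|\le2\pi_x\le6,\qquad\|\eta_x\|\le\frac{2\pi_n/\pi_x}{\|\xi_n\|}\le6 .$$

Put $t_x=\min(x,n-x)$, and take the test vectors
$$\psi_x=x\,\xi_x\quad(1\le x\le n),\qquad\chi_x=t_x\,\eta_{x+1}\quad(1\le x<n).$$
They satisfy $(D\psi)_x=\xi_{x+1}$ and $(D^\dagger\chi)_x=(t_{x-1}-t_x)\eta_x$. Consequently
$$\|\psi\|\le6n^{3/2},\qquad\|\chi\|\le3n^{3/2},\qquad\|D\psi\|,\ \|D^\dagger\chi\|\le6n^{1/2},$$
and
$$\langle\chi,D\psi\rangle=\sum_xt_x=\lfloor n^2/4\rfloor\ge n^2/5 .$$

Suppose that $D$ has no singular value in $[s_1,s_2]$, where $s_1=1/(200n)$ and $s_2=400/n$. Split its singular value decomposition into the parts below $s_1$ and above $s_2$. The Cauchy–Schwarz inequality gives
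$$|\langle\chi,D\psi\rangle|\le s_1\|\chi\|\|\psi\|+s_2^{-1}\|D^\dagger\chi\|\|D\psi\|\le0.09\,n^2+0.09\,n^2<n^2/5,$$
a contradiction. So $D^\dagger D$ has an eigenvalue in $[s_1^2,s_2^2]$. The claim follows from (5) and the min-max principle. ∎

Fix $\varphi\ge\varphi^*$ and $n\ge2$, and let $L\ge k(n+1)+2$. Consider the sector with $k$ segments of length $n$ and one further segment filling the remainder, each followed by $\#$. This sector is allowed on both the open chain and the ring. It contains the eigenvalues $0,\lambda_n,2\lambda_n,\dots,k\lambda_n$. Since $\lambda_n>0$ and $\lambda_n\to0$ as $n\to\infty$, the spectrum becomes dense in $[0,1]$ as $L\to\infty$. The chain is therefore gapless for every $\varphi\ge\varphi^*$.

### 6.4 Verifying the Local-Global Promise

Let $L\ge L_0:=10^6g^{-8}$, and note that $L_0=\operatorname{poly}N$. If $\varphi\le\varphi^*-L^{-1/4}$, then Lemmas 19 and 20 give
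$$\gamma(H_L(\varphi))\ge\frac{g^4}{500\,L^{1/2}}\ge\frac2L .$$
This exceeds Knabe's threshold. If $\varphi\ge\varphi^*$, consider one segment of length $L-1$ followed by $\#$. By Lemma 21 this sector has an eigenvalue in $[L^{-3},L^{-1}]$. Finally, $L_0^{-1/4}\le(\beta-\alpha)/2$ for large $N$.

*Proof of Theorem 9.* Containment is Lemma 11. The projector $\Pi(\varphi)$ and the size $L_0$ are computable in polynomial time from an instance of Lemma 17, and the promise has been verified. By Lemma 19, YES instances have $\varphi^*<\alpha$ and NO instances have $\varphi^*>\beta$. Section 6.3 applies to both boundary conditions. ∎

## 7 Discussion and Conclusion

**Comparison with Earlier Results.** One parameter in the unit interval, on a line, already gives the complexity that [WB21] obtained with two parameters in the plane. Lemma 10 identifies the source of the difference: if one phase has a known product ground state, a single $\mathsf{QMA_{EXP}}$ query suffices. The frustration-free problem also lies in $\mathsf{QMA_{EXP}}$, because its ground energy is known. Its hardness needs no perfect completeness, since the frustrated Hamiltonian enters only through the hopping gates.

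**Scope.** As in the definitions of [CPW15, WB21], the gaps in Theorem 8 are uniform in the system size but depend on the instance. We give no inverse-polynomial lower bound on them. Our hard instances satisfy the local-global phase condition, and we do not claim that they satisfy the gap condition. In Theorem 9 the ground spaces are degenerate, and the gap is measured above them. In both theorems the local dimension is constant but large.

**Open Questions.**

1. What is the many-one complexity of 1-CRT-PRM under the gap condition alone? That subproblem reduces to a finite-size spectral gap problem. Yirka [Yir25] conjectures that the non-translationally-invariant spectral gap problem is not many-one complete for $\mathsf P^{\mathsf{QMA}[\log]}$.
2. Does Theorem 8 hold for a continuous transition?
3. How far can the local dimension be lowered?
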